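\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\cK{\mathcal{K}}
\def\sn{\mathop{\rm sn}\nolimits}
\def\a{\alpha}\def\b{\beta}\def\d{\delta}\def\D{\Delta}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Quad-equations on rhombic tilings.\\ Classification of consistent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two systems of affine-linear equations on quad-graphs with a common boundary are called consistent if they impose the same relation on the boundary fields. For the two tilings of a hexagon by three rhombi this is 3D-consistency. We classify consistent pairs on reduced quad-graphs of arbitrary size, assuming only that one of the two systems is of type $Q$. The equations may vary from face to face in any way. Every such pair is related by flips across cubes carrying the equations $Q_1$--$Q_4$ and by M\"obius transformations. In particular, consistency around a zonohedron or a rectangular box forces all equations to belong to one of these four families. The proof combines singular solutions with a count of degrees.
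\end{abstract}

\section{Introduction}

Integrability of a discrete system often shows itself as a computation which can be done in two ways with the same outcome. For a quad-equation
\[
 Q(x_1,x_2,x_3,x_4)=0,\qquad x_i\in\CP^1,
\]
the standard computation takes place on a cube. The three faces around one vertex must propagate generic data in the same way as the three opposite faces. This 3D-consistency yields a zero curvature representation \cite{BS,N}.

Adler, Bobenko and Suris classified consistent cubes first under symmetry assumptions and the tetrahedron property \cite{ABS03}, and then for six unrelated equations of type $Q$ \cite{ABS09}. In the second setting the answer is the list $Q_1$--$Q_4$. Later work relaxed the conditions on the six equations: see Atkinson's B\"acklund transformations \cite{At08}, Boll's classification of cubes with the tetrahedron property \cite{Bo11}, and Hietarinta's homogeneous quadratic triplets \cite{Hi}. Other elementary cells were studied as well, among them the four-dimensional cube with consistent facets \cite{Bo12}, the cuboctahedron \cite{JN} and the face-centered cube \cite{Ke}. A consistency property on a $3\times3\times3$ cube, for equations of Boussinesq type, appears in \cite{SZN}. Each of these works concerns a fixed cell.

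However, the same computation makes sense on much larger surfaces. One may put equations on the twelve faces of a rhombic dodecahedron, or on the unit squares of the surface of a box, and require that the two halves of the surface propagate data in the same way. Systems built from consistent cubes have this property, cf.\ \cite{AV}. The converse is not evident. No cube is given, and a failure of consistency at one place might be compensated at a distant one. Large surfaces could therefore carry consistent systems which no classification of cubes detects.

We prove that for type $Q$ this never happens, and we determine all consistent pairs.
\begin{quote}
Let two reduced quad-graphs have a common boundary, and let the first carry arbitrary equations of type $Q$. A system on the second has the same boundary relation if and only if it is obtained from the first by flips across 3D-consistent cubes and by M\"obius transformations at interior vertices.
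\end{quote}
This is part of Theorem \ref{th:main}, which also gives a local criterion for the existence of the second system. Theorem \ref{th:list} deduces that the list $Q_1$--$Q_4$ is complete for zonohedra and boxes of any size. The classification of \cite{ABS09} is the case of three faces against three faces.

{\em Assumption.} All equations are irreducible and affine-linear. No symmetry, no tetrahedron property and no relation between different faces is assumed. The second system is not assumed to be of type $Q$.

The linear prototype of our result is the theorem that critical planar electrical networks with equal response are related by star-triangle moves \cite{CGV,CIM}. From that theory we borrow the strategy of emptying a triangle at the boundary. Recovery of nonlinear conductances on a fixed network was treated in \cite{Jo}. The propagation of singular edges used below was described for $Q_1$--$Q_4$ by Atkinson \cite{At11}, and counting degrees through singular values goes back to Halburd \cite{Ha}; see \cite{Ma} for lattice equations.

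The argument has four parts.

a) Three equations of type $Q$ around a vertex extend to a consistent cube if they satisfy the vertex identity of \cite{ABS09} (Section \ref{s:local}).

b) The boundary relation attaches two fields of functions to every strip (Section \ref{s:graphs}). They have only constants in common. This forces the biquadratics of adjacent faces to agree wherever the two quad-graphs differ (Section \ref{s:strips}).

c) A count of degrees then produces a vertex at which a flip is possible (Section \ref{s:count}).

d) Repeated flips turn one system into the other, and the equations can be written down (Sections \ref{s:main} and \ref{s:list}).

\section{Affine-linear polynomials and closed vertices}\label{s:local}

Polynomials are regarded as homogeneous forms in each variable, so that $\infty$ is an ordinary value. For $\{i,j,k,l\}=\{1,2,3,4\}$ let $L^{ij}(x_i,x_j)$ be the $2\times2$ matrix of $Q$ as a bilinear form in $x_k,x_l$. Up to sign, its determinant is the biquadratic
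\[
 h^{ij}=Q_{x_k}Q_{x_l}-QQ_{x_kx_l},
\]
which is nonzero since $Q$ is irreducible. Where $h^{ij}\ne0$, the equation is a M\"obius map $x_k\mapsto x_l$. Where $L^{ij}$ has rank one, $Q$ splits into a factor in $x_k$ and a factor in $x_l$. On solutions of $Q=0$ we have
\begin{gather}
 h^{ij}=Q_{x_k}Q_{x_l},\label{hQQ}\\
 h^{ij}_{x_j}+h^{ik}_{x_k}=2Q_{x_l}Q_{x_jx_k}.\label{hh}
\end{gather}
Indeed, the two sides of (\ref{hh}) differ by $2QQ_{x_jx_kx_l}$. The discriminant of $h^{ij}$ with respect to $x_j$ is a polynomial $r(x_i)$ which does not depend on the choice of $j$ \cite[Lemma 1]{ABS09}.

A solution is {\em singular} with respect to $x_l$ if $Q_{x_l}=0$. If $Q=px_l+q$, the {\em singular curve} for $x_l$ is $\{p=q=0\}\subset(\CP^1)^3$. Curves are taken with their scheme structure; they may be reducible or non-reduced. A biquadratic is {\em non-degenerate} if it does not vanish identically on any line $x=\rm const$ or $y=\rm const$. As in \cite{ABS09}, an equation is {\em of type $Q$} if the biquadratics of its four edges are non-degenerate.

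\begin{lemma}\label{l:typeQ}
The following are equivalent: (i) $Q$ is of type $Q$; (ii) all six $h^{ij}$ are non-degenerate; (iii) none of the matrices $L^{ij}$ vanishes at any point. In this case $L^{ij}$ is not projectively constant on any curve, and the singular curve for $x_l$ projects isomorphically onto $\{h^{ij}=0\}$.
\end{lemma}
\begin{proof}
If $L^{ij}(c,c')=0$, then $Q|_{x_i=c}$ is divisible by $x_j-c'$. Hence $h^{ik}$ and $h^{il}$ vanish at $x_i=c$, and one of them belongs to an edge. So (i) implies (iii). If $h^{ik}$ vanishes at $x_i=c$, then $L^{ik}(c,x_k)$ is a pencil of singular $2\times2$ matrices. It has a common right or left kernel, so $L^{ij}$ or $L^{il}$ has a zero. So (iii) implies (ii), and (ii) contains (i).

Under (iii), $L^{ij}$ defines a morphism $(\CP^1)^2\to\CP^3$ of bidegree $(1,1)$, which cannot contract a curve. The singular curve says that $x_k$ lies in the kernel of $L^{ij}$. Locally one of these two linear equations determines $x_k$, and the other becomes $h^{ij}=0$.
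\end{proof}

Thus type $Q$ does not depend on the order of the variables. In the lattice notation $x,x_1,x_2,x_{12}$, the index $0$ refers to $x$.

\begin{lemma}\label{l:unique}
Let $Q(x,x_1,x_2,x_{12})$ be of type $Q$, with $h^{01}=H_1(x,x_1)$ and $h^{02}=-H_2(x,x_2)$. The pair $(H_1,H_2)$, taken up to a common factor, determines the equation up to a M\"obius transformation of $x_{12}$. Moreover, $H_1(x,y)\not\equiv H_2(x,y)$.
\end{lemma}
\begin{proof}
By (\ref{hh}), $\partial_{x_1}H_1=\partial_{x_2}H_2$ on the singular curve $S$ for $x_{12}$. Over $\C(x)$ this is a nontrivial linear equation for $x_2$. Since $S\cong\{H_1=0\}$ is finite and flat over the $x$-line, $S$ is determined. By the Koszul resolution, the trilinear forms vanishing on $S=\{p=q=0\}$ are the linear combinations of $p$ and $q$. This proves the first claim. If $H_1\equiv H_2$, then $x_1=x_2$ on $S$, whereas $S$ projects isomorphically onto a curve of bidegree $(2,2)$ in the $(x_1,x_2)$-plane.
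\end{proof}

\begin{definition}
An edge shared by two faces is {\em matched} if its two biquadratics are proportional. Let $x$ be an interior vertex with neighbours $y_1,\dots,y_m,y_{m+1}=y_1$, and let $h_k$ denote the biquadratics of the face containing $x,y_k,y_{k+1}$. The vertex $x$ is {\em closed} if the rational function
\[
 \mu(x)=\prod_{k=1}^m\Bigl(-\frac{h_k(x,y_{k+1})}{h_k(x,y_k)}\Bigr)
\]
of the independent variables $x,y_1,\dots,y_m$ is identically $1$.
\end{definition}

Both notions are M\"obius invariant. For type $Q$, all edges at a closed vertex are matched: the ratio of the two biquadratics of an edge can depend only on $x$, and is then constant by non-degeneracy. By \cite[Theorem 1]{ABS09}, all vertices of a 3D-consistent cube of type $Q$ are closed.

Consider a {\em corner} of three equations of type $Q$,
\[
 A(x,x_1,x_2,x_{12})=0,\quad B(x,x_1,x_3,x_{13})=0,\quad C(x,x_2,x_3,x_{23})=0.
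\]
Its centre $x$ is closed when $A^{01}B^{03}C^{02}+A^{02}B^{01}C^{03}=0$, where $A^{ij},B^{ij},C^{ij}$ are the biquadratics. If the three edges are matched, then $\mu$ is a constant, and after rescaling the equations
\begin{equation}\label{norm}
 (A^{01},A^{02})=(H_1,-H_2),\quad (C^{02},C^{03})=(H_2,-H_3),\quad
 (B^{03},B^{01})=(H_3,-\mu H_1).
\end{equation}
Put $\omega_i=\partial_{x_i}H_i$. Adding three copies of (\ref{hh}) gives, on solutions,
\begin{equation}\label{mu}
 (1-\mu)\,\omega_1=2\bigl(A_{x_{12}}A_{x_1x_2}+B_{x_{13}}B_{x_1x_3}+C_{x_{23}}C_{x_2x_3}\bigr).
\end{equation}

\begin{lemma}\label{l:corner}
For a corner of type $Q$ the following are equivalent:

(i) the centre is closed;

(ii) for generic $x,x_1,x_2,x_3$, the values $x,x_{12},x_{13},x_{23}$ are algebraically dependent;

(iii) some curve in the space of $x,x_1,x_2,x_3$ projects isomorphically onto the singular curves of $A,B,C$ for $x_{12},x_{13},x_{23}$.

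\noindent The dependence in (ii) is then an equation $K(x,x_{12},x_{13},x_{23})=0$ of type $Q$.
\end{lemma}
\begin{proof}
The Jacobian $\partial(x_{12},x_{13},x_{23})/\partial(x_1,x_2,x_3)$ is a sum of two products. By (\ref{hQQ}) their ratio is $-\mu^{\pm1}$. Hence (i) and (ii) are equivalent, as in \cite{ABS03}.

Each of (i), (iii) implies that the edges are matched, so assume (\ref{norm}). The singular curves are graphs of isomorphisms between the curves $\{H_i=0\}$ over the $x$-line. Over $\C(x)$ the $i$-th curve is $\omega_i^2=r(x)$, and by (\ref{hh}) the isomorphisms are $\omega_1=\omega_2$, $\omega_2=\omega_3$, $\omega_3=\mu\omega_1$. Condition (iii) says that their composition is the identity, that is, $\mu=1$.

Let $\mu=1$. With $x$ and $x_{ij}$ as parameters, each equation is a M\"obius map $x_i\mapsto x_j$, and (\ref{hQQ}) gives $dx_i/H_i=dx_j/H_j$. Let $W$ be the product of the three matrices along $x_1\mapsto x_2\mapsto x_3\mapsto x_1$. It preserves the vector field $H_1\partial_{x_1}$, so its traceless part commutes with this element of $\mathfrak{sl}_2$. Therefore the quadratic polynomial in $x_1$ defining the fixed points of $W$ equals $KH_1$. Now $W$ has degree $3$ in $x$ and degree $1$ in each $x_{ij}$, and $H_1$ is non-degenerate. Hence $K$ is an affine-linear polynomial. It vanishes on generic solutions because $W$ fixes $x_1$, and it vanishes exactly where $W$ is scalar.

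Suppose $K$ vanishes identically when two of its variables are fixed. At least two of the three factors of $W$ remain generically invertible and the third is nonzero, so $W$ is a nonzero scalar. Some $x_{ij}$ remains free, and the factor containing it is then projectively independent of it. This contradicts Lemma \ref{l:typeQ}. So $K$ is of type $Q$.
\end{proof}

The next proof regards an equation as a curve of genus one with three pencils; compare \cite{BH}.

\begin{theorem}\label{th:cube}
A corner of type $Q$ with closed centre extends to a 3D-consistent cube of type $Q$.
\end{theorem}
\begin{proof}
The equations $A,B,K$ form a corner with centre $x$ and neighbours $x_1,x_{12},x_{13}$. It satisfies condition (ii) of Lemma \ref{l:corner}, because of $C=0$. We obtain a curve $S$ in the space of $x,x_1,x_{12},x_{13}$ which projects isomorphically onto a non-degenerate biquadratic in each of the six coordinate planes.

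Trilinear forms in $x_1,x_{12},x_{13}$ restrict to sections of an ample line bundle of degree $6$ on $S$. By Riemann--Roch these sections form a space of dimension $6$. So two independent trilinear forms $p,q$ vanish on $S$. Put $\bar C=px_{123}+q$.

No nonzero combination of $p,q$ has a factor in a single variable, since the other factor would be a bilinear form vanishing on a curve of bidegree $(2,2)$. Hence the three matrices $L^{ij}$ of $\bar C$ which depend on $x_{123}$ have no zeros, and $\bar C$ is irreducible. Its three biquadratics not involving $x_{123}$ vanish on $S$ and are therefore non-degenerate. By the first step in the proof of Lemma \ref{l:typeQ}, the remaining matrices have no zeros either. So $\bar C$ is of type $Q$, and its singular curve for $x_{123}$ is the projection of $S$.

Define $x_{123}$ by $\bar C=0$. The corner $A,\bar C,K$ with centre $x_{12}$ satisfies (iii), with the curve $S$. It yields an equation $\bar B(x_2,x_{12},x_{23},x_{123})=0$ of type $Q$. In the same way the corner $B,\bar C,K$ with centre $x_{13}$ yields $\bar A(x_3,x_{13},x_{23},x_{123})=0$.
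\end{proof}

At a closed vertex of degree three we may thus replace $A,B,C$ by $\bar A,\bar B,\bar C$. We call this a {\em flip}. By \cite[Theorem 4]{ABS09}, its cube is M\"obius equivalent to one of the systems $Q_1$--$Q_4$ recalled in Section \ref{s:list}.

\section{Consistency on quad-graphs}\label{s:graphs}

A {\em quad-graph} $T$ is a decomposition of a closed disk into quadrilaterals. A {\em strip} is a maximal chain of faces glued along opposite edges, and these edges are its {\em rungs}. We call $T$ {\em reduced} if no strip is closed or crosses itself, and two strips cross at most once. Tilings of polygons by parallelograms are reduced, cf.\ \cite{KS}. From now on all quad-graphs are reduced.

If there are $n$ strips, they define a {\em pairing} of the $2n$ boundary edges. A strip divides the vertices into two {\em halves}. The ends of its rungs form two paths, its {\em sides}. We call $T$ {\em complete} if any two strips cross; then opposite boundary edges are paired. A path is {\em taut} if it contains at most one rung of each strip.

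We use two standard properties of pseudoline arrangements \cite{OM,El}. First, any two vertices are separated by a strip. Second, if two taut paths have the same ends and do not cross, one can {\em sweep} the first to the second: the faces between them are passed one at a time, each move replacing two edges of a face by the other two.

If $T$ and $T'$ have the same boundary and pairing, we identify vertices which lie in corresponding halves of every strip. This gives a meaning to their {\em common vertices}.

A {\em system} on $T$ assigns an equation to each face. Let $T$ be complete, with boundary vertices $b_0,\dots,b_{2n-1}$. Sweeping the path $b_0\dots b_n$ to the rest of the boundary is a composition of birational maps. It defines the {\em generic solution}, with values in $\cK=\C(b_0,\dots,b_n)$. For a strip $\sigma$ with sides $u_0,\dots,u_{n-1}$ and $w_0,\dots,w_{n-1}$ put
\[
 \cK^-_\sigma=\C(u_0,\dots,u_{n-1}),\qquad \cK^+_\sigma=\C(w_0,\dots,w_{n-1}).
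\]

\begin{lemma}\label{l:fields}
For any system on a complete quad-graph:

(a) $\cK^\pm_\sigma$ contains the values at all vertices of the corresponding half, and is generated by the boundary values in this half;

(b) $\cK=\cK^-_\sigma(w_l)=\cK^+_\sigma(u_l)$ for every $l$, and these extensions are transcendental;

(c) for any vertex $x$, the fields of the $n$ halves containing $x$ intersect in $\C(x)$.
\end{lemma}
\begin{proof}
In the generic solution each vertex of a face is a rational function of the other three. So a move does not change the field generated by a path. Sweeping a side of $\sigma$ to the boundary proves (a). The $n+1$ elements $u_0,\dots,u_{n-1},w_l$ determine the whole strip, and by (a) they generate $\cK$. This proves (b).

For (c), take a path $x_0,\dots,x_n$ of a sweep with $x_i=x$, and write an element $g$ of the intersection in these coordinates. Suppose that the last variable occurring in $g$ is $x_l$, $l>i$. The strip of the edge $x_{l-1}x_l$ has a half whose field contains $g,x_0,\dots,x_{l-1}$. Then $x_l$ is algebraic over this field, contrary to (b). Variables with $l<i$ are excluded in the same way.
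\end{proof}

Any $T$ can be completed. Adjacent boundary edges belong to different strips; if these do not cross, attach a new face along the two edges. Repeat as long as possible. At the end the map sending a boundary edge to its partner preserves the cyclic order, so opposite edges are paired. The attachments depend only on the pairing. We put equations of type $Q$ on the new faces.

Call a solution {\em nonsingular} if no face is singular with respect to any vertex. On a complete quad-graph these solutions form an open subset of $(\CP^1)^{n+1}$. Any two nonsingular solutions on $T$ extend nonsingularly to the completion, provided the new equations are generic. Hence the nonsingular solutions on $T$ form an irreducible variety, with function field $\cK$.

\begin{definition}
The {\em boundary relation} of a system is the closure in $(\CP^1)^{2n}$ of the set of boundary values of its nonsingular solutions. Systems on $T$ and $T'$ with a common boundary are {\em consistent} if their boundary relations coincide.
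\end{definition}

For the two halves of a cube this is 3D-consistency. Consequently a flip preserves the boundary relation.

\begin{lemma}\label{l:pairing}
The boundary relation determines the pairing.
\end{lemma}
\begin{proof}
Let a boundary arc $I$ contain rungs of exactly $k$ strips. We claim that the values on $I$ have transcendence degree $k+1$, and work in a completion. Walking along $I$, we meet a new transcendental value whenever we cross a new strip, by Lemma \ref{l:fields}. For each of the other $n-k$ strips, take a nonzero derivation of $\cK$ over the field of the half containing $I$. These derivations kill the values on $I$. They are independent, being triangular with respect to a path of a sweep through a vertex of $I$. The claim follows. Finally, an edge adjacent to $I$ has its partner in $I$ exactly when adding it to $I$ does not increase $k$.
\end{proof}

Consistent systems can therefore be completed by the same faces and equations, and they remain consistent. For complete consistent systems we identify the two fields $\cK$ through the boundary values. By Lemma \ref{l:fields}(a), they then have the same subfields $\cK^\pm_\sigma$.

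\section{Strips and biquadratic curves}\label{s:strips}

\begin{lemma}\label{l:sep}
If the equations on a strip $\sigma$ are of type $Q$, then $\cK^+_\sigma\cap\cK^-_\sigma=\C$.
\end{lemma}
\begin{proof}
Consider a strip of any length $m$, whose $l$-th face has vertices $u_{l-1},u_l,w_l,w_{l-1}$. Let $g\in\C(u_0,\dots,u_m)\cap\C(w_0,\dots,w_m)$. Each of $u_0,w_0$ is transcendental over the field of the vertices with positive indices. So $g$ is independent of $u_0$ if and only if it is independent of $w_0$. It suffices to prove this independence; we can then remove the first face and use induction, the case $m=0$ being trivial.

A {\em wall of rank $l$} is an irreducible component of the hypersurface $h(w_{l-1},w_l)=0$ in the $w$-space, or of $h(u_{l-1},u_l)=0$ in the $u$-space. Here $h$ denotes the biquadratics of the $l$-th face. The function $g$ restricts to a rational map from each wall to $\CP^1$. Call the wall {\em good} if this map does not depend on the variables with indices less than $l-1$. Walls of rank $1$ are good. Choose a good wall of maximal rank $l$; by symmetry it lies in the $w$-space.

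Take a generic point of this wall and a generic $u_{l-1}$. This defines a divisor in the space with coordinates $w_0,\dots,w_m,u_{l-1}$. Denote the point $(w_{l-1},w_l)$ of the curve by $\xi$. The $l$-th equation splits, so $u_l$ is a function of $\xi$, and the solution is singular with respect to $u_{l-1}$. By (\ref{hQQ}), $(u_l,w_l)$ runs through a component of a non-degenerate biquadratic; in particular, $u_l$ is not constant. The other $u_j$ are found by invertible M\"obius maps.

Fix $\xi,w_{l+1},\dots,w_m$. Then $g$ and $u_l,\dots,u_m$ are fixed, while $u_0,\dots,u_{l-1}$ vary freely. Thus $g$ is independent of $u_0,\dots,u_{l-1}$ on the image of our divisor in the $u$-space. It remains to find this image.

If $l=m$, it is the whole space. Let $l<m$, and consider the matrix $L(u_l,w_l)$ of the next face as a function of $\xi$. There are two cases.

If $L$ is generically invertible, then $u_{l+1}$ is a M\"obius function of $w_{l+1}$, and by Lemma \ref{l:typeQ} this M\"obius map varies with $\xi$. So both pairs $(u_l,u_{l+1})$ and $(u_{l+1},w_{l+1})$ are algebraically independent.

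If $L$ has rank one, then $u_{l+1}$ is a function of $\xi$, and the face is singular with respect to $w_{l+1}$. So $(u_l,u_{l+1})$ runs through a component of the biquadratic of this edge. Again $(u_{l+1},w_{l+1})$ is independent.

In both cases the remaining faces carry their generic solution. Hence $u_{l+2},\dots,u_m$ are independent over $\C(u_{l+1},w_{l+1})$, a field over which $\xi$ is algebraic. In the second case the image is therefore a good wall of rank $l+1$, contrary to our choice. In the first case it is the whole space, and $g$ is independent of $u_0$.
\end{proof}

\begin{theorem}\label{th:match}
Let a system of type $Q$ on a complete quad-graph $T$ be consistent with a system on $T'$. If a strip $\rho$ crosses strips $\sigma,\tau$ in opposite orders in $T$ and $T'$, then all rungs of $\rho$ between $\sigma$ and $\tau$ in $T$ are matched.
\end{theorem}
\begin{proof}
Orient $\rho$ so that $\sigma$ comes before $\tau$ in $T$, and let $u_l,w_l$ be the ends of its rungs. For a rung $e$ let $\psi_e$ be its biquadratic in the preceding face divided by its biquadratic in the following face. At the two boundary rungs, replace the missing polynomial by $1$. Applying (\ref{hQQ}) in each face gives
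\[
 \prod_e\psi_e=\frac{\partial u_{n-1}}{\partial u_0}\,\frac{\partial w_{n-1}}{\partial w_0},
\]
where the derivatives are taken over $\cK^+_\rho$ and $\cK^-_\rho$, respectively. The right-hand side is the same for $T$ and $T'$.

Let $\Psi_\sigma$ be the product of the $\psi_e$ over the rungs before $\sigma$, and let $\Psi'_\sigma$ be the analogous product for $T'$. The ratio $\Psi_\sigma/\Psi'_\sigma$ lies in the field of one half of $\sigma$. It equals the inverse ratio of the products over the rungs after $\sigma$, so it lies in the field of the other half too. By Lemma \ref{l:sep} it is constant. The same holds for $\tau$, whence
\[
 \Psi_\tau/\Psi_\sigma={\rm const}\cdot\Psi'_\tau/\Psi'_\sigma .
\]
The left side involves only rungs after $\sigma$, and the right side only rungs before $\sigma$. By Lemma \ref{l:sep} again, the product of the $\psi_e$ between $\sigma$ and $\tau$ in $T$ is constant.

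The last factor of this product is separated from the others by a strip, so it is constant for the same reason. By induction all the factors are constant. The two ends of a rung are algebraically independent, so these rungs are matched.
\end{proof}

\section{Singular solutions and degrees}\label{s:count}

Let $a,b,c$ be consecutive vertices of a path $P$ in a sweep of a complete quad-graph. Let $\sigma$ and $\tau$ be the strips of $ab$ and $bc$, and suppose that they cross beyond $P$. The {\em triangle} at $b$ consists of the faces of $\sigma$ and $\tau$ from $P$ up to and including their common face, together with the faces which they enclose. Any other strip entering the triangle crosses both $\sigma$ and $\tau$. Let $m$ be the number of these strips, and assume $m\ge1$.

Let $u_0=a,u_1,\dots,u_{m+1}$ be the outer side of $\sigma$ in the triangle. We sweep the triangle starting from
\[
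 (x_0,x_1,\dots,x_{m+2})=(b,u_0,\dots,u_{m+1}),
\]
whose values are algebraically independent. A move has {\em level} $i$ if it replaces $x_i$. First we pass $m$ faces of $\sigma$, at levels $1,\dots,m$. Then we pass the enclosed faces. Finally we pass the $m+1$ faces of $\tau$, at levels $m+1,\dots,1$, and arrive at $x_1=c$.

Let $F$ be the last face passed before those of $\tau$, and let $v$ be the vertex which it creates. If $F$ has level $i$, the only other faces at $v$ are the faces of $\tau$ at levels $i+1$ and $i$. So $v$ has degree three.

\begin{theorem}\label{th:closed}
Suppose that the equations in the triangle are of type $Q$, that its interior edges are matched, and that $c$ has degree one as a rational function of $b$ over $\C(u_0,\dots,u_{m+1})$. Then $v$ is closed.
\end{theorem}
\begin{proof}
We regard all values as rational functions of $b$ over the algebraic closure of $\C(u_0,\dots,u_{m+1})$, and write $\deg$ for their degrees. Let $\nu$ run over the points of the $b$-line over this field. At each $\nu$ we use affine coordinates in which all values are finite, and $\nu(\cdot)$ denotes the order of vanishing.

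In a move of level $i$ write $x_-=x_{i-1}$, $x_+=x_{i+1}$, and let $z,z'$ be the old and the new value of $x_i$. If $Q=pz+q$ and $z=X/Y$ with coprime forms $X,Y$, then $(p,q)$ is a multiple of $(Y,-X)$. The multiplier has order $\nu(Q_z)$ at $\nu$. Comparing degrees gives
\begin{equation}\label{zeros}
 \sum_\nu\nu(Q_z)=\deg x_-+\deg x_++\deg z'-\deg z,
\end{equation}
and the same formula holds with $z,z'$ interchanged.

\smallskip
{\em Step 1: a singularity occupies only one level.} Let $H_j$ be the biquadratic of the edge $x_{j-1}x_j$ of the current path. Since edges are matched, it is well defined up to a constant. Fix $\nu$, and let $e_0$ be the initial value of $\nu(H_1)$. For $i\ge1$ let $e_i$ be the sum of $\nu(Q_z)-\nu(Q_{z'})$ over the moves of level $i$ made so far. By (\ref{hQQ}), such a move multiplies $H_i$ and $H_{i+1}$ by $Q_z/Q_{z'}$. Together with (\ref{zeros}) this gives
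\begin{equation}\label{e}
 \nu(H_j)=e_{j-1}+e_j,\qquad \sum_\nu e_i=2\deg x_i\quad(i\ge1).
\end{equation}

The point $\nu$ defines a prime divisor in the space $(\CP^1)^{m+3}$ of initial data. Let $Z$ be the closure of its image in the space of the current path. Since $\partial z'/\partial z=-Q_z/Q_{z'}$, the Jacobian of the map between these spaces has order $\sum_{i\ge1}e_i$ along the divisor. We claim that one of the following always holds:

(I) $e_i=0$ for all $i\ge1$;

(II) $e_i>0$ for one $i\ge1$, all other $e_j$ (including $e_0$) vanish, and $Z$ has codimension two.

\noindent In case (I) the Jacobian does not vanish, so $Z$ is a divisor. In case (II), $Z$ is a component of $\{H_i=H_{i+1}=0\}$. By non-degeneracy, $(x_{i-1},x_i,x_{i+1})$ then runs through a curve on which none of the three coordinates is constant, and the other coordinates are free.

Initially (I) holds. Consider a move of level $i$, and let $h(x_-,x_+)=Q_zQ_{z'}$ be the diagonal biquadratic of its face.

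If $h$ does not vanish on $Z$, then $\nu(Q_z)=\nu(Q_{z'})=0$. The move is a local isomorphism at the generic point of $Z$, and the alternative is preserved. This covers case (II) with a different active level, since then $x_-,x_+$ are independent on $Z$. It also covers case (I) with $e_0>0$, where $Z$ is a component of $\{H_1=0\}$.

In the remaining cases $e_{i-1}=0$, so $\nu(H_i)=e_i$. Since $H_i=Q_{z'}Q_{x_+}$, we get $\nu(Q_{z'})\le e_i$, and the new value of $e_i$ is at least $\nu(Q_z)\ge0$. If it is zero, (I) holds. Suppose it is positive. The projection of $Z$ which forgets $x_i$ has dimension $m+1$: in case (II) by the description above, and in case (I) because $Z$ is a component of $\{h=0\}$. The move does not change this projection, and the new $Z$ lies in $\{H_i=H_{i+1}=0\}$. So (II) holds. This proves the claim.

We have also shown that at every move of level $i$
\begin{equation}\label{ineq}
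 \nu(Q_{z'})\le e_i\ \text{ before the move},\qquad \nu(Q_z)\le e_i\ \text{ after the move}.
\end{equation}

\smallskip
{\em Step 2: degrees.} By (\ref{zeros}), (\ref{e}) and (\ref{ineq}), every face satisfies
\begin{equation}\label{Delta}
 \D:=\deg z+\deg z'-\deg x_--\deg x_+=\sum_\nu\bigl(e_i-\nu(Q_{z'})\bigr)\ge0,
\end{equation}
with $e_i$ taken before the move. Number the strips $1,\dots,m+2$ along the initial path, so that $\sigma$ is the first and $\tau$ the last. Let $\D_{jk}$ be the value of $\D$ at the crossing of the strips $j<k$, or zero if they do not cross in the triangle. Let $J(x)$ be the set of strips separating $x$ from $b$. At the crossing of $j<k$, the sets of $x_-,z,z',x_+$ have the form
\[
 J,\quad J\cup\{j\},\quad J\cup\{k\},\quad J\cup\{j,k\}.
\]
Induction along the sweep now gives
\begin{equation}\label{deg}
 \deg x=\chi(x)+\sum_{j<k,\ j\notin J(x),\ k\in J(x)}\D_{jk},
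\end{equation}
where $\chi(x)=1$ if $1\notin J(x)$, and $\chi(x)=0$ otherwise.

Since $J(c)=\{m+2\}$ and $\deg c=1$, we conclude that $\D=0$ on all faces of $\tau$.

Next apply (\ref{deg}) to the face $F$, with strips $j<k$. Here $\chi(x_-)=1$ and $\chi(x_+)=\chi(z)$. A pair $j'<k'$ occurring in the sum for $z$ occurs in the sum for $x_-$ if $k'\ne j$, and in the sum for $x_+$ if $k'=j$. Hence $\deg x_-+\deg x_+-\deg z\ge1$. As $z'=v$, formula (\ref{zeros}) shows that the equation $Q^F$ of this face satisfies
\begin{equation}\label{lower}
 \sum_\nu\nu(Q^F_z)\ge\deg v+1.
\end{equation}

\smallskip
{\em Step 3: the vertex identity.} The edges at $v$ are matched, so $\mu=\mu(v)$ is a constant. Suppose $\mu\ne1$. Let $F$ have level $i$, and let $e$ be the value of $e_i$ just after $F$. We show that
\begin{equation}\label{half}
 \nu(Q^F_z)\le e/2\quad\text{for every }\nu.
\end{equation}
For $e=0$ this follows from (\ref{ineq}). Let $e>0$, so that (II) holds until the next move of level $i$.

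Formula (\ref{mu}) for the corner at $v$ involves the derivative of each of the three equations with respect to the vertex opposite to $v$. In $F$ this derivative is $Q^F_z$, of order at most $e$. In the face of $\tau$ at level $i+1$ it is $Q_{x_+}$. Its order is $e$, since $H_{i+1}=Q_{z'}Q_{x_+}$ and $\nu(Q_{z'})=0$ there. In the face of $\tau$ at level $i$ it is $Q_{z'}$. Its order is $e$ too, since $\D=0$ and every term in (\ref{Delta}) vanishes.

Let $H(v,y)$ be the biquadratic of an edge of $F$ at $v$, and put $\omega=H_y$. Then (\ref{mu}) gives $\nu(\omega)\ge\nu(Q^F_z)$. On the other hand,
\[
 \omega^2=r(v)+2HH_{yy},\qquad \nu(H)=e.
\]
Both $r$ and $H_{yy}\not\equiv0$ are polynomials in $v$ alone, and $v$ is not constant on $Z$. So $\nu(\omega)=0$ if $r\not\equiv0$, and $\nu(\omega)=e/2$ if $r\equiv0$. This proves (\ref{half}).

Summing (\ref{half}) over $\nu$ and using (\ref{e}), we get $\sum_\nu\nu(Q^F_z)\le\deg v$. This contradicts (\ref{lower}).
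\end{proof}

\section{Classification of consistent pairs}\label{s:main}

\begin{theorem}\label{th:main}
Let $T$ and $T'$ be reduced quad-graphs with a common boundary, and let $T$ carry a system of type $Q$. The following are equivalent:

1) $T'$ carries a system of irreducible affine-linear equations consistent with the given one;

2) $T'$ has the same pairing as $T$, and every vertex of $T$ which is not a vertex of $T'$ is closed;

3) a finite sequence of flips transforms the given system into a system on $T'$.

\noindent The system in 1) is unique up to M\"obius transformations at the interior vertices. In particular, it is of type $Q$ and is obtained as in 3).
\end{theorem}
\begin{proof}
Clearly 3) implies 1). A flip removes a closed vertex and creates a closed vertex. At any other vertex of its hexagon it replaces one face of the cube by two, or conversely. Since the cube is closed there, $\mu$ does not change. Hence 3) implies 2).

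Assume 1) or 2). By Lemma \ref{l:pairing} we can complete $T$ and $T'$ by the same faces and equations. We will only flip vertices which do not belong to $T'$. Such flips never involve the added faces, so we may assume that $T$ and $T'$ are complete.

Fix a sweep of $T'$. Suppose that $T$ and $T'$ agree as quad-graphs up to a path $P$ of this sweep. Let the next face of $T'$ be attached along the vertices $a,b,c$ of $P$, and let $\sigma,\tau$ be the strips of $ab,bc$. They cross beyond $P$ in $T$ as well, so $T$ has a triangle at $b$. If $m=0$, the next face is common and we advance $P$.

Let $m\ge1$, and take $v$ as in Section \ref{s:count}. It lies strictly beyond $P$, in the same halves of $\sigma$ and $\tau$ as $b$. There is no such vertex in $T'$. Under assumption 2), $v$ is therefore closed.

Under assumption 1) we check the hypotheses of Theorem \ref{th:closed}. Let $\rho$ be one of the $m$ strips entering the triangle. In $T$, the strips $\sigma$ and $\tau$ meet $\rho$ before they meet each other; in $T'$ they meet each other first. The strip $\rho$ also meets $\sigma$ and $\tau$ in opposite orders, since in $T'$ they have exchanged places before it reaches them. Every interior edge of the triangle is a rung of $\rho$, $\sigma$ or $\tau$ lying between the other two, for some such $\rho$. By Theorem \ref{th:match} it is matched.

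Further, in $T'$ both $b$ and $c$ lie on the same side of $\sigma$, say the positive one. By Lemma \ref{l:fields}(b),
\[
 \cK=\cK^-_\sigma(b)=\cK^-_\sigma(c).
\]
So $c$ has degree one in $b$ over $\cK^-_\sigma$, a field containing $u_0,\dots,u_{m+1}$. Theorem \ref{th:closed} shows that $v$ is closed.

In either case Theorem \ref{th:cube} allows us to flip $v$. The new system is of type $Q$ and still satisfies 1) or 2), respectively. Nothing changes before $P$, and $v$ is replaced by a vertex in the other half of $\tau$. So the number of vertices lying in the same halves of $\sigma$ and $\tau$ as $b$ decreases. After finitely many flips $m=0$. Advancing $P$ through the whole sweep, we obtain 3).

Finally, consider two consistent systems on the same quad-graph. By Lemma \ref{l:fields}(c), their values at any vertex generate the same subfield of $\cK$, and so differ by a M\"obius transformation. At boundary vertices the values are equal. After these transformations the equations coincide, since each is the irreducible relation between the four values of its face.
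\end{proof}

Thus the boundary relation determines the non-closed vertices of a system, and the system can be moved to exactly those quad-graphs with the same pairing which contain all of them.

\begin{example}
Put on each face a cross-ratio equation with an arbitrary constant different from $0,1,\infty$. Around a vertex $x$ these equations read
\[
 \frac{(x-y_k)(y_{k+1}-z_k)}{(x-y_{k+1})(y_k-z_k)}=\lambda_k .
\]
All biquadratics are multiples of $(x-y)^2$, so all edges are matched, and $\mu(x)=\prod_k\lambda_k$. By Theorem \ref{th:main}, a vertex with $\prod_k\lambda_k\ne1$ occurs in every consistent system. It cannot be compensated by other such vertices.
\end{example}

\begin{example}
Reducedness cannot be dropped. Glue two faces along the edges $xx_1$, $xx_2$ and impose $Q(x,x_1,x_2,z)=Q(x,x_1,x_2,z')=0$. The two strips cross twice. The boundary relation is $z=z'$ whatever $Q$ is, so it does not determine the equations.
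\end{example}

\section{Consistent systems on zonohedra and boxes}\label{s:list}

We recall the list of \cite{ABS03,ABS09}. The parameter $\a$ belongs to the edges $xx_1$, $x_2x_{12}$, the parameter $\b$ to the other two edges, and $\d\in\{0,1\}$:
\begin{align}
 &\sn\a\,\sn\b\,\sn(\a-\b)(k^2xx_1x_2x_{12}+1)+\sn\a\,(xx_1+x_2x_{12})\notag\\
 &\qquad-\sn\b\,(xx_2+x_1x_{12})-\sn(\a-\b)(xx_{12}+x_1x_2)=0,\tag{$Q_4$}\\
 &(\a-\a^{-1})(xx_1+x_2x_{12})-(\b-\b^{-1})(xx_2+x_1x_{12})\notag\\
 &\qquad-\Bigl(\frac\a\b-\frac\b\a\Bigr)\Bigl(xx_{12}+x_1x_2+\frac\d4(\a-\a^{-1})(\b-\b^{-1})\Bigr)=0,\tag{$Q_3$}\\
 &\a(x-x_2)(x_1-x_{12})-\b(x-x_1)(x_2-x_{12})\notag\\
 &\qquad+\a\b(\a-\b)(x+x_1+x_2+x_{12}-\a^2+\a\b-\b^2)=0,\tag{$Q_2$}\\
 &\a(x-x_2)(x_1-x_{12})-\b(x-x_1)(x_2-x_{12})+\d\a\b(\a-\b)=0.\tag{$Q_1$}
\end{align}
Each family is 3D-consistent. Up to a common factor, the edge biquadratics are $h(x,y;\a)$ and $-h(x,y;\b)$, where the symmetric polynomial $h$ and its discriminant $r$ are as follows:
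\[
\begin{array}{l|l|l}
 & r(x) & h(x,y;\a)\\ \hline
 Q_4 & (x^2-1)(k^2x^2-1) & (k^2\sn^2\!\a\,x^2y^2+2\sn'\!\a\,xy-x^2-y^2+\sn^2\!\a)/(2\sn\a)\\
 Q_3 & x^2-\d & \bigl(\a(x^2+y^2)-(1+\a^2)xy\bigr)/(1-\a^2)+\d(1-\a^2)/(4\a)\\
 Q_2 & x & (x-y)^2/(4\a)-\a(x+y)/2+\a^3/4\\
 Q_1 & \d & \bigl((x-y)^2-\d\a^2\bigr)/(2\a)
\end{array}
\]
A substitution $y\mapsto(ay+b)/(cy+d)$ acts on biquadratics with the factor $(cy+d)^2/(ad-bc)$, and likewise for $x$. We need two facts from \cite[Theorem 2 and the proofs of Theorems 3 and 4]{ABS09}.

(N1) By scaling a non-degenerate biquadratic $H(x,y)$ and transforming $x$, its discriminant with respect to $y$ can be made one of the listed $r(x)$. Once it has this form, a transformation of $y$ alone makes $H=h(x,y;\a)$.

(N2) For admissible $\a,\b$ (those for which $h$ is defined and non-degenerate), the listed equation is of type $Q$ except in these cases: $\sn(\a-\b)\in\{0,\infty\}$ for $Q_4$, $\a^2=\b^2$ for $Q_3$, and $\a=\b$ for $Q_2,Q_1$. In these cases $h(x,y;\b)$ turns into $h(x,y;\a)$ under one of the substitutions $y\mapsto\pm y$, $y\mapsto\pm1/(ky)$.

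\begin{theorem}\label{th:list}
Let the common boundary of reduced quad-graphs $T,T'$ consist of two taut paths. Suppose that $T$ and $T'$ have no common interior vertex, and that every interior edge of $T$ has an interior end. If a system of type $Q$ on $T$ is consistent with a system on $T'$, then, after M\"obius transformations at the vertices, all equations on $T$ and $T'$ belong to one of the families $Q_1$--$Q_4$, with a common $k$ or $\d$ and with one parameter for each strip. Conversely, if $T,T'$ have the same pairing, any two such systems of type $Q$ with the same parameters are consistent.
\end{theorem}
\begin{proof}
By Theorem \ref{th:main} all interior vertices of $T$ are closed, so all interior edges are matched. Number the strips. In each face, let $H_e$ be the biquadratic of the edge $e$ if $e$ is a rung of the strip with the smaller number, and minus this biquadratic otherwise. The two polynomials obtained for an interior edge differ by a constant. The product of these constants around an interior vertex is $\mu=1$. Since the disk is simply connected, we can rescale the equations so that each edge carries a single $H_e$. All edges at a vertex then have the same discriminant there.

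Apply (N1) successively along one of the two boundary paths. Each of its edges then carries $h(x,y;\a)$, from the same row of the table and with the parameter $\a$ of its strip.

Now sweep $T$. At each move the two old edges of the face carry $h(\cdot,\cdot;\a)$ and $h(\cdot,\cdot;\b)$. The exceptional cases of (N2) are excluded by the last claim of Lemma \ref{l:unique}. By its first claim, a M\"obius transformation at the new vertex turns the equation into the listed one. The two new edges then carry the polynomials of their strips, and the induction continues.

So the system on $T$ has the asserted form. All interior vertices of a system of this form are closed, by the table. It can therefore be flipped to $T'$, and the flips can be performed with the listed cubes. This proves the converse, and the uniqueness in Theorem \ref{th:main} gives the form of the system on $T'$.
\end{proof}

\begin{example}
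A zonohedron with $n\ge3$ generators in general position has $n(n-1)$ faces. A generic projection splits its surface into two complete quad-graphs, which satisfy the hypotheses of Theorem \ref{th:list}. For $n=3$ we recover \cite[Theorem 4]{ABS09}, with only the three equations at one vertex assumed to be of type $Q$. The case $n=4$ is the rhombic dodecahedron. For every $n$, the consistent systems of type $Q$ are exactly $Q_1$--$Q_4$, with one parameter per zone.
\end{example}

\begin{example}
Split the surface of a $k\times l\times m$ box in $\mathbb Z^3$ into the three sides at one corner and the three opposite sides. Put unrelated equations of type $Q$ on all $2(kl+km+lm)$ unit squares. If the two halves are consistent, Theorem \ref{th:list} shows that the equations are $Q_1$--$Q_4$ with $k+l+m$ parameters. Hence the interior of the box can be filled with consistent unit cubes.
\end{example}

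\section{Concluding remarks}

For equations of type $Q$ on reduced quad-graphs, every coincidence of boundary relations is a consequence of 3D-consistency. Enlarging the surface on which consistency is tested produces no new integrable equations in this class.

We have not treated pairs in which both systems contain equations of type $H$, that is, equations with degenerate biquadratics. Non-degeneracy enters Lemma \ref{l:sep} and Step 1 of Theorem \ref{th:closed} in an essential way. Whether the cubes classified in \cite{Bo11} generate all consistent pairs in a suitable wider class is left open. Non-reduced quad-graphs and surfaces of higher genus also lie outside our results; Example 2 shows that the former require additional moves.

\end{document}
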